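\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}

\title{\bf Lipschitz Transport from the Gaussian Measure to Non-Equilibrium Steady States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class of possibly degenerate stochastic differential equations on $\R^n$ with Lipschitz non-gradient drift, three properties are shown to be equivalent: the invariant measure is a Lipschitz image of the Gaussian measure on $\R^n$; it satisfies the log-Sobolev inequality; the equation without noise returns from infinity exponentially fast. The first two properties are also equivalent for every probability measure whose potential has Hessian bounded above. The Lipschitz constants depend on the dimension. Kinetic Langevin equations with non-conservative forces are treated as an application.
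\end{abstract}

\section{Introduction}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. We write $x\cdot y$ for the inner product, $\w x=\sqrt{1+|x|^2}$, and $T_\#\mu$ for the image of a measure $\mu$ under a map $T$. The letters $c,C$ stand for positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

Let $W_t$ be a Brownian motion on $\R^m$. Given matrices $A\in\R^{n\times n}$, $\sigma\in\R^{n\times m}$ and a map $F:\R^n\to\R^m$, we study the equation
\begin{equation}\label{1.1}
{\rm d}X_t=b(X_t)\dd t+\sigma\dd W_t,\qquad b(x):=Ax+\sigma F(x).
\end{equation}
Its Markov semigroup is denoted by $P_t$, and $(\phi_t)_{t\in\R}$ is the flow of $\dot x=b(x)$. No gradient structure is assumed. An invariant probability measure of $P_t$, often called a non-equilibrium steady state, therefore has in general no explicit form.

\paragraph{Definition.} A probability measure $\mu$ on $\R^n$ is a \emph{Lipschitz image of $\gamma_n$} if $\mu=T_\#\gamma_n$ for a globally Lipschitz map $T:\R^n\to\R^n$. It satisfies the \emph{log-Sobolev inequality} if, for some constant $C_{LS}$ and all bounded Lipschitz $f$,
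\begin{equation}\label{LS}
\Ent_\mu(f^2):=\mu(f^2\log f^2)-\mu(f^2)\log\mu(f^2)\le C_{LS}\,\mu(|\nabla f|^2).
\end{equation}

\medskip
Our aim is to decide when the steady state of \eqref{1.1} has these properties. The first implies the second, since a Lipschitz map transfers Gaussian functional inequalities to $\mu$. The study of such maps starts from Caffarelli's contraction theorem \cite{Ca} for uniformly log-concave measures. The heat flow construction of \cite{KM} and the works \cite{CFJ,Ne,MS,FMS,BP,CE} treat various perturbations of these measures, and Gaussian convolutions of compactly supported measures. In these results the hypotheses are convexity or perturbation conditions on the target, and they are not available for a steady state.

For steady states even \eqref{LS} is a problem, because the usual Lyapunov criteria \cite{CGWW} use the symmetry of the generator. The inequality is proved in \cite{MW,HKMR} for perturbations of explicit equilibria and for drifts which contract all pairs of distant points, including kinetic versions; see \cite{Mo} for related Wasserstein estimates. To our knowledge, neither a necessary and sufficient condition for \eqref{LS} nor a Lipschitz transport from $\gamma_n$ has been obtained for general non-gradient drifts.

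We work under the following assumptions.
\begin{enumerate}
\item[{\bf (H1)}] The matrix $[\sigma,A\sigma,\dots,A^{n-1}\sigma]$ has rank $n$.
\item[{\bf (H2)}] $F$ is globally Lipschitz.
\end{enumerate}
When $\sigma$ is invertible, they allow every Lipschitz drift $b$.

\begin{thm}\label{T1}
Assume {\bf (H1)} and {\bf (H2)}. Then $P_t$ has at most one invariant probability measure $\mu$, and the following statements are equivalent.
\begin{enumerate}
\item[$(1)$] There are constants $c,C>0$ such that
\begin{equation}\label{D}
|\phi_t(x)|\le C\e^{-ct}|x|+C,\qquad t\ge0,\ x\in\R^n.
\end{equation}
\item[$(2)$] $\mu$ exists and satisfies the log-Sobolev inequality.
\item[$(3)$] $\mu$ exists, and $\mu=T_\#\gamma_n$ for a Lipschitz homeomorphism $T$ of $\R^n$.
\end{enumerate}
\end{thm}

Condition \eqref{D} concerns one trajectory at a time and does not involve the strength of the noise. It holds, for instance, if $x\cdot b(x)\le C-c|x|^2$. Let $\ell$ be the Lipschitz constant of $T$ and $\Phi$ the standard normal distribution function. Then (3) gives the Gaussian isoperimetric inequality
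$$\mu(\{x:{\rm dist}(x,B)\le r\})\ge\Phi\big(\Phi^{-1}(\mu(B))+r/\ell\big)$$
for Borel sets $B$ and $r>0$. By the contraction principle of \cite{Mi}, it also shows that the $k$-th nonzero min-max value of the form $\mu(|\nabla f|^2)$ is at least $ck^{1/n}$. This last bound uses that the source has the same dimension as the target.

\paragraph{Example 1.1.} Consider on $\R^d\times\R^d$ the kinetic Langevin equation
$$
\begin{cases}{\rm d}q_t=p_t\dd t,\\ {\rm d}p_t=\{G(q_t)-\kappa p_t\}\dd t+\Sigma\dd W_t,\end{cases}
$$
where $\kappa>0$, $G$ is Lipschitz and $\Sigma$ is invertible. Different coordinates may thus have different temperatures. Assumptions {\bf (H1)} and {\bf (H2)} hold, and so does \eqref{D} in each of the following cases.
\begin{enumerate}
\item[(a)] $G=-\nabla U+G_1$, where $\nabla U$ is Lipschitz, $q\cdot\nabla U(q)\ge c|q|^2-C$ and $G_1(q)=o(|q|)$ at infinity. Here $\kappa$ is arbitrary, and $\frac12|p|^2+U(q)+\eps q\cdot p$ is a Lyapunov function for small $\eps>0$.
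\item[(b)] $q\cdot G(q)\le C-c_0|q|^2$ and $c_0\kappa^2>{\rm Lip}(G)^2$. Indeed, the derivative of $\frac12|p|^2+\frac12|p+\kappa q|^2$ along $\phi_t$ equals $-\kappa|p|^2+2p\cdot G+\kappa q\cdot G$, which is at most $C-c(|p|^2+|q|^2)$.
\end{enumerate}
In both cases the steady state is a Lipschitz image of $\gamma_{2d}$.

\medskip
The construction of $T$ does not use the dynamics. It also yields a converse to the transfer of \eqref{LS} by Lipschitz maps.

\begin{thm}\label{T2}
Let $\mu=\e^{-V}{\rm d}x$ be a probability measure, where $V:\R^n\to\R$ and $V-\frac L2|x|^2$ is concave for some $L>0$. Then $\mu$ satisfies \eqref{LS} if and only if it is a Lipschitz image of $\gamma_n$. The map can be taken to be a homeomorphism whose Lipschitz constant depends only on $n$, $L$ and $C_{LS}$.
\end{thm}

\paragraph{Example 1.2.} Let $\nu$ be any probability measure on $\R^n$ satisfying \eqref{LS}, possibly a singular one, and let $\mu=\nu*N(0,tI)$ with $t>0$. Then $\nabla^2V\le t^{-1}I$, and $\mu$ satisfies \eqref{LS} by tensorization. Hence $\mu$ is a Lipschitz image of $\gamma_n$. This fails for $t=0$. The probability density proportional to $|x|^{1/2}\e^{-x^2}$ on $\R$ satisfies \eqref{LS} by the criterion of \cite{BG}. It is not a Lipschitz image of $\gamma_1$, since it gives mass $o(r)$ to $[-r,r]$.

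\medskip
Both theorems are proved by verifying that the density $\rho=\e^{-V}$ has the following properties, for some $\alpha\in(0,1]$ and $c,C>0$.
\begin{enumerate}
\item[{\bf (V1)}] $|V(x)-V(y)|\le C(\w x|x-y|)^\alpha$ whenever $\w x|x-y|\le1$.
\item[{\bf (V2)}] $V(x)\ge c|x|^2-C$.
\item[{\bf (V3)}] For every $x$ with $|x|\ge C$ there is a unit vector $v$ such that
\begin{equation}\label{V3}
V(x-sv)\le V(x)-cs|x|+C,\qquad 0\le s\le c|x|.
\end{equation}
\end{enumerate}
The difficulty is that we have no lower bound on $\nabla^2V$. At large scales $V$ behaves like a Freidlin--Wentzell quasi-potential, which may have sharp ridges, and the direction $v$ may jump across a ridge. We therefore split $\rho$ into finitely many pieces, each decaying along one fixed direction. These pieces are added to a narrow Gaussian by monotone rearrangements along parallel lines. Such a rearrangement may compress space very strongly near a ridge, but its stretching is bounded.

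We point out two limits of the results. Our Lipschitz constants depend on the dimension, so the dimension-free bounds known under convexity assumptions are not recovered. Also, the nonlinearity in \eqref{1.1} acts in the directions of the noise, which excludes anharmonic chains heated only at their ends.

In Section 2 we derive {\bf (V1)} from a coupling by change of measure. Section 3 produces the descent directions, and Section 4 builds the transport map from {\bf (V1)}--{\bf (V3)}. The two theorems are deduced in Section 5.

\section{Estimates on the invariant density}

In this section {\bf (H1)} and {\bf (H2)} are in force, $t\in(0,1]$, and constants do not depend on $t$. The letter $K$ is reserved for constants depending only on $A$, $\sigma$ and ${\rm Lip}(F)$.

Let $Y_t=Y_t^x$ solve the equation with opposite drift,
$${\rm d}Y_t=-b(Y_t)\dd t+\sigma\dd W_t,\qquad Y_0=x,$$
and put $Q_tf(x)=\E f(Y_t^x)$ and $W_t^*=\sup_{s\le t}|W_s|$. Gronwall's lemma and Brownian scaling give
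\begin{equation}\label{2.1}
\sup_{s\le t}|Y_s-\phi_{-s}(x)|\le KW_t^*,\qquad \E\exp\Big[\frac{(W_t^*)^2}{Kt}\Big]\le2.
\end{equation}
Define
$$\Gamma_t=\int_0^t\e^{sA}\sigma\sigma^*\e^{sA^*}{\rm d}s,\qquad |h|_t=|\Gamma_t^{-1/2}h|,$$
and let $\|\cdot\|$ be the norm of $L^2([0,t];\R^m)$. By {\bf (H1)}, the analytic function $\det\Gamma_t$ is positive for $t>0$, so it vanishes to finite order at $0$. Hence, for some $N\ge1$,
\begin{equation}\label{2.2}
K^{-1}|h|\le|h|_t\le Kt^{-N}|h|,\qquad \Big|\int_0^t\e^{sA}\sigma u_s\dd s\Big|_t\le\|u\|.
\end{equation}
The last inequality holds because the operator $u\mapsto\Gamma_t^{-1/2}\int_0^t\e^{sA}\sigma u_s\dd s$ composed with its adjoint is the identity of $\R^n$.

The next lemma is the coupling by change of measure of \cite{ATW}, in the form used for degenerate equations in \cite{GW} and \cite[proof of Theorem 2.1]{WZ}. Its second case is the shift coupling of \cite{Wa}.

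\begin{lem}\label{L2.1}
Let $x,h\in\R^n$. In each case below there is an adapted process $\psi$ with $\|\psi-u\|\le Kt\|u\|$ such that the stated formula holds for all Borel $f\ge0$, where
$$Z=\exp\Big[-\int_0^t\psi_s\cdot{\rm d}W_s-\frac12\|\psi\|^2\Big].$$
\begin{enumerate}
\item[$(1)$] For $u_s=-\sigma^*\e^{sA^*}\Gamma_t^{-1}h$, we have $\|u\|=|h|_t$ and $Q_tf(x+h)=\E[Zf(Y_t^x)]$.
\item[$(2)$] For $u_s=\sigma^*\e^{sA^*}\Gamma_t^{-1}\e^{tA}h$, we have $\|u\|=|\e^{tA}h|_t$ and $Q_tf(x)=\E[Zf(Y_t^x+h)]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\dot\delta=-A\delta+\sigma u$, with $\delta_0=h$ in case (1) and $\delta_0=0$ in case (2). Then $\delta_t=0$ and $\delta_t=h$ respectively. Since $\delta$ vanishes at one endpoint, $\sup_{s\le t}|\delta_s|\le K\sqrt t\|u\|$. Thus
$$\psi_s:=u_s+F(Y_s+\delta_s)-F(Y_s)$$
satisfies the required bound. Moreover,
$${\rm d}(Y_s+\delta_s)=-b(Y_s+\delta_s)\dd s+\sigma({\rm d}W_s+\psi_s\dd s).$$
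As $\|\psi\|$ is bounded, Girsanov's theorem gives $Q_tf(x+\delta_0)=\E[Zf(Y_t+\delta_t)]$.
\end{proof}

\begin{lem}\label{L2.2}
After enlarging $N$, the following hold for Borel $f,g\ge0$.
\begin{enumerate}
\item[$(1)$] For $p>1$,
$$(Q_tf(x+h))^p\le Q_tf^p(x)\exp\Big[\frac{Kp}{p-1}t^{-2N}|h|^2\Big],$$
and the same is true for $P_t$.
\item[$(2)$] $\e^{-Kt}\int fQ_tg\dd x\le\int gP_tf\dd x\le\e^{Kt}\int fQ_tg\dd x$.
\item[$(3)$] $\sup P_1f+\sup Q_1f\le K\|f\|_{L^2({\rm d}x)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In Lemma \ref{L2.1}(1) we have $\|\psi\|\le K|h|_t$, so $\E Z^{p'}\le\exp[Kp'(p'-1)|h|_t^2]$ for $p'=p/(p-1)$. Apply H\"older's inequality and \eqref{2.2}. For $P_t$, replace $(A,F)$ by $(-A,-F)$.

(2) For a fixed path of $W$, the solution map $x\mapsto X_t^x$ is a homeomorphism. Its inverse is the map $x\mapsto Y_t^x$ driven by the Brownian motion $(W_{t-s}-W_t)_{s\le t}$. Both maps have Lipschitz constant at most $\e^{t\,{\rm Lip}(b)}$. Change variables in $\int g(x)f(X_t^x)\dd x$ and take expectations.

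(3) By (1), $(P_1f(x))^2\le KP_1f^2(y)$ for $|y-x|\le1$. Integrate over these $y$ and use (2) with $g=1$. The argument for $Q_1$ is the same.
\end{proof}

We note that {\bf (V1)}, applied to the pieces of a subdivided segment, implies
\begin{equation}\label{2.3}
|V(x)-V(y)|\le C+C(\w x+\w y)|x-y|,\qquad |V(x)|\le C\w x^2.
\end{equation}

\begin{prp}\label{P2.3}
Let $\mu$ be an invariant probability measure of $P_t$. Then $\mu$ has a bounded, positive and continuous density $\rho=\e^{-V}$, and $V$ satisfies {\bf (V1)}. Moreover, for $t\in(0,1]$ and $x,z\in\R^n$,
\begin{gather}
|V(x)+\log Q_t\rho(x)|\le Kt,\label{2.4}\\
V(x)\le V(z)+K\big|\e^{tA}(z-\phi_{-t}(x))\big|_t^2+C\w z.\label{2.5}
\end{gather}
\end{prp}

\begin{proof}
(a) By Lemma \ref{L2.2}(3), $\mu(f)=\mu(P_1f)\le K\|f\|_{L^2({\rm d}x)}$. So $\mu$ has a density $\rho\in L^2({\rm d}x)$. Invariance and Lemma \ref{L2.2}(2) give
\begin{equation}\label{2.6}
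\e^{-Kt}Q_t\rho\le\rho\le\e^{Kt}Q_t\rho\quad\text{a.e.}
\end{equation}
Since $Q_1\rho$ is bounded, we may take $0\le\rho\le M$ everywhere for a constant $M$.

(b) Put $U_t=\log(M/Q_t\rho)\ge0$. It is finite somewhere by \eqref{2.6}. Lemma \ref{L2.2}(1) with $f=\rho/M$, together with $f^p\le f$, gives
$$U_t(x)\le pU_t(x+h)+\frac{Kp}{p-1}t^{-2N}|h|^2,\qquad p>1.$$
Minimizing over $p$, we find that $\sqrt{U_t}$ is finite and $Kt^{-N}$-Lipschitz; this is an estimate of Hamilton's type \cite{Ha}. By \eqref{2.6} and continuity, $|U_t-U_s|\le K(t+s)$ everywhere. Hence $U_t$ converges uniformly as $t\downarrow0$ to a continuous version of $\log(M/\rho)$. With this version, \eqref{2.6} holds everywhere, which is \eqref{2.4}.

(c) As $U_t\le U_1+2K$, we have $\sqrt{U_t(x)}\le C\w x$. Thus, for $r:=\w x|x-y|\le1$,
$$|V(x)-V(y)|\le 2Kt+|U_t(x)-U_t(y)|\le C(t+t^{-N}r).$$
The choice $t=r^{1/(N+1)}$ gives {\bf (V1)}.

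(d) Apply Lemma \ref{L2.1}(2) with $h=z-\phi_{-t}(x)$. By Jensen's inequality,
$$-\log Q_t\rho(x)\le\E V(Y_t+h)+\tfrac12\E\|\psi\|^2\le\E V(Y_t+h)+K|\e^{tA}h|_t^2.$$
By \eqref{2.1}, $|Y_t+h-z|\le KW_1^*$. So \eqref{2.3} gives $\E V(Y_t+h)\le V(z)+C\w z$. Now \eqref{2.5} follows from \eqref{2.4}.
\end{proof}

\section{Descent directions of $V$}

\subsection{Descent from the dynamics}

Let $\mu=\e^{-V}{\rm d}x$ be as in Proposition \ref{P2.3}. We first show that if $V$ drops substantially along the flow just before reaching $x$, then it also decreases along a whole segment issued from $x$.

\begin{prp}\label{P3.1}
There exists $\tau\in(0,1]$ with the following property. For every $\eta>0$ there are $c,C>0$ such that, whenever
\begin{equation}\label{3.1}
|x|\ge C,\qquad V(\phi_{-\tau}(x))\ge V(x)+\eta|x|^2,
\end{equation}
inequality \eqref{V3} holds at $x$ for some unit vector $v$.
\end{prp}

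\begin{proof}
The number $\tau$ will be fixed in step (d), in terms of the constants $K$ only. The constants $c,C$, and the meaning of ``$|x|$ is large'', may depend on $\mu$, $\tau$ and $\eta$. Set
$$\Lambda=V(x)-V(Y_\tau),\qquad {\rm d}\PP^*=\frac{\rho(Y_\tau)}{Q_\tau\rho(x)}\dd\PP .$$
By \eqref{2.4}, ${\rm d}\PP^*/{\rm d}\PP\le C\e^\Lambda$. Also $\Lambda\le C|x|^2$, by \eqref{2.3} and the boundedness of $\rho$.

(a) By \eqref{2.3} and \eqref{3.1}, there is $\eta_1>0$ such that, for large $|x|$, we have $\Lambda\le-\eta|x|^2/2$ on the event
$$B=\{|Y_\tau-\phi_{-\tau}(x)|\le\eta_1|x|\}.$$
By \eqref{2.1}, $\PP(B^c)\le2\e^{-2\eps|x|^2}$ for some $\eps>0$ independent of $x$. Therefore, for large $|x|$,
$$\PP^*(\Lambda<\eps|x|^2)\le C\e^{-\eta|x|^2/2}+C\e^{\eps|x|^2}\PP(B^c)\le\tfrac12.$$

(b) Let $\xi=\Gamma_\tau^{-1/2}\int_0^\tau\e^{sA}\sigma\dd W_s$. The interval $[\eps|x|^2,C|x|^2]$ is covered by a bounded number of intervals $[\lambda,2\lambda]$ with $\lambda\ge\eps|x|^2$. Moreover, $v_0\cdot\xi\ge|\xi|/\sqrt n$ for one of the $2n$ signed coordinate vectors $v_0$. We can thus choose deterministic $\lambda$ and $v_0$ such that the event
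$$H=\{\lambda\le\Lambda\le2\lambda,\ v_0\cdot\xi\ge|\xi|/\sqrt n\}$$
has $\PP^*(H)\ge p_0$, where $p_0>0$ does not depend on $x$.

Let $\hat\PP=\PP^*(\cdot\,|H)$. For large $|x|$ we have $\lambda\ge1$ and ${\rm d}\hat\PP/{\rm d}\PP\le\e^{3\lambda}$. By Jensen's inequality, $\hat\E\,\Xi\le3\lambda+\log\E\e^{\Xi}$ for every integrable random variable $\Xi$. We apply this to $(W_\tau^*)^2/(K\tau)$ and to positive multiples of a stochastic integral, and optimize over the multiple. This yields
\begin{equation}\label{3.2}
\hat\E W_\tau^*\le K\sqrt{\tau\lambda},\qquad \hat\E\int_0^\tau\beta_s\cdot{\rm d}W_s\le\theta\sqrt{6\lambda}
\end{equation}
for every adapted $\beta$ with $\|\beta\|\le\theta$, where $\theta$ is a constant.

(c) Put $D=|\e^{\tau A}(Y_\tau-\phi_{-\tau}(x))|_\tau$. By \eqref{2.2}, $\w{Y_\tau}\le C\w x+CD$. So \eqref{2.5} with $z=Y_\tau$ gives
$$\lambda\le(K+1)D^2+C\w x\quad\text{on }H.$$
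Since $\lambda\ge\eps|x|^2$, it follows that $D\ge\sqrt\lambda/K$ on $H$ for large $|x|$. On the other hand, by variation of constants,
$$\e^{\tau A}(Y_\tau-\phi_{-\tau}(x))=\Gamma_\tau^{1/2}\xi-\int_0^\tau\e^{sA}\sigma\{F(Y_s)-F(\phi_{-s}(x))\}\dd s.$$
Hence $D\le|\xi|+K\sqrt\tau\,W_\tau^*$ by \eqref{2.1} and \eqref{2.2}. Together with \eqref{3.2} and the definition of $H$, this gives
\begin{equation}\label{3.3}
\hat\E[v_0\cdot\xi]\ge(K^{-1}-K\tau)\sqrt\lambda .
\end{equation}

(d) For $r\ge0$, apply Lemma \ref{L2.1}(1) with $h=r\Gamma_\tau^{1/2}v_0$. Then $\|u\|=r$ and $-\int_0^\tau u_s\cdot{\rm d}W_s=r\,v_0\cdot\xi$, so that
$$\log Z=r\,v_0\cdot\xi-\int_0^\tau(\psi_s-u_s)\cdot{\rm d}W_s-\tfrac12\|\psi\|^2 .$$
By \eqref{3.2} and \eqref{3.3},
$$\hat\E\log Z\ge(K^{-1}-K\tau)r\sqrt\lambda-Kr^2.$$
Fix $\tau$ so that the bracket is positive. Since
$$\frac{Q_\tau\rho(x+h)}{Q_\tau\rho(x)}=\E^*Z\ge p_0\,\hat\E Z\ge p_0\exp[\hat\E\log Z],$$
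we deduce from \eqref{2.4} that
$$V(x+h)\le V(x)-cr|x|+Kr^2+C.$$
As $|h|\asymp r$, this is \eqref{V3} with $v=-\Gamma_\tau^{1/2}v_0/|\Gamma_\tau^{1/2}v_0|$, after decreasing $c$.
\end{proof}

We keep this $\tau$ from now on. Applying \eqref{2.5} to the pair of points $(\phi_\tau(x),y)$, we obtain a constant $C_1$ such that
\begin{equation}\label{3.4}
V(\phi_\tau(x))\le V(y)+C_1|y-x|^2+C_1\w y,\qquad x,y\in\R^n.
\end{equation}

\begin{cor}\label{C3.2}
If \eqref{D} and {\bf (V2)} hold, then so does {\bf (V3)}.
\end{cor}

\begin{proof}
Put $G(x)=V(\phi_{-\tau}(x))-V(x)$. Since $b$ is Lipschitz, $\w{\phi_t(x)}\asymp\w x$ for each fixed $t$. We claim that for every $\eta>0$ there is $\eta'>0$ such that, for large $|x|$,
\begin{equation}\label{3.5}
G(x)\ge\eta|x|^2\quad\Longrightarrow\quad G(\phi_\tau(x))\ge\eta'|\phi_\tau(x)|^2.
\end{equation}
Indeed, take $v$ from Proposition \ref{P3.1} and use \eqref{3.4} with $y=x-\theta|x|v$, $0<\theta\le c$. Then
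$$G(\phi_\tau(x))=V(x)-V(\phi_\tau(x))\ge(c\theta-C_1\theta^2)|x|^2-C\w x,$$
and it suffices to fix $\theta$ small.

By \eqref{D}, $|x|\le C\e^{-ck\tau}|\phi_{-k\tau}(x)|+C$ for $k\ge1$. In view of {\bf (V2)} and \eqref{2.3}, we can fix $k$ such that, for all large $|x|$,
$$\sum_{j=0}^{k-1}G(\phi_{-j\tau}(x))=V(\phi_{-k\tau}(x))-V(x)\ge|x|^2.$$
So there is $\eta_0>0$, independent of $x$, such that $G(\phi_{-j\tau}(x))\ge\eta_0|\phi_{-j\tau}(x)|^2$ for some $j<k$. Applying \eqref{3.5} $j$ times gives $G(x)\ge\eta|x|^2$, where $\eta>0$ does not depend on $x$. Proposition \ref{P3.1} now applies at every large $x$.
\end{proof}

\subsection{Descent from the log-Sobolev inequality}

Part (2) of the next lemma is a localized form of the link between \eqref{LS} and lower bounds on $|\nabla V|$; compare \cite{CS}.

\begin{lem}\label{L3.3}
Let $\mu=\e^{-V}{\rm d}x$ be a probability measure satisfying {\bf (V1)}.
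\begin{enumerate}
\item[$(1)$] If $\mu(|x|>r)\le C\e^{-cr^2}$ for $r\ge0$, then {\bf (V2)} holds.
\item[$(2)$] If $\mu$ satisfies \eqref{LS}, then {\bf (V2)} holds. Moreover, there is $R>0$ such that for every large $x$ one can find $y$ with $|y-x|\le R/|x|$ and $V(y)\le V(x)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By {\bf (V1)}, $\e^{-V(x)}\le C\w x^n\mu(B(x,1/\w x))\le C\e^{-c|x|^2}$.

(2) The tail bound in (1) follows from \eqref{LS} by Herbst's argument \cite[Section 5.4]{BGL}. Let $\eps\in(0,1]$, $\e^{-\eps R}\le\frac14$ and $|x|\ge R$. Suppose that $V>V(x)-1$ on the closed ball $B$ with centre $x$ and radius $R/|x|$. Put
$$f(y)=\big(\e^{-\eps|x||y-x|}-\e^{-\eps R}\big)^+.$$
We have $f\ge\frac14$ on $B(x,1/(2|x|))$. So {\bf (V1)} gives $\mu(f^2)\ge c\,\e^{-V(x)}|x|^{-n}$, and therefore $\mu(B)\le CR^n\mu(f^2)$. If $R=R(\eps)$ is large enough, then
$$\mu(|\nabla f|^2)\le2\eps^2|x|^2\big\{\mu(f^2)+\e^{-2\eps R}\mu(B)\big\}\le4\eps^2|x|^2\mu(f^2).$$
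On the other hand, Jensen's inequality and the tail bound give, for large $|x|$,
$$\Ent_\mu(f^2)\ge\mu(f^2)\log\frac1{\mu(B)}\ge c_0|x|^2\mu(f^2),$$
with $c_0>0$ independent of $\eps$ and $R$. This contradicts \eqref{LS} once $4C_{LS}\eps^2<c_0$.
\end{proof}

\section{Construction of the transport map}

This section is purely analytic. Its result is the following criterion.

\begin{thm}\label{T4.1}
Let $\rho=\e^{-V}$ be a probability density satisfying {\bf (V1)}--{\bf (V3)}. Then $\rho\dd x=T_\#\gamma_n$ for a Lipschitz homeomorphism $T$ of $\R^n$. Its Lipschitz constant depends only on $n$ and on the constants in {\bf (V1)}--{\bf (V3)}.
\end{thm}

We call a positive function $f$ \emph{tame} if it is smooth and $|\nabla f(x)|\le C\w xf(x)$. A map \emph{carries $f$ to $g$} if it sends $f\dd x$ to $g\dd x$.

\subsection{Two elementary transports}

The first transport replaces a H\"older density by a tame one. The use of a smoothing family in Moser's flow method \cite{Ms} appears in \cite{ASV}; here the smoothing scale depends on the point.

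\begin{lem}\label{L4.2}
Let $f=\e^{-V}$ be integrable, with $V$ satisfying {\bf (V1)}. Then there are a tame function $\bar f\asymp f$ and a bi-Lipschitz homeomorphism carrying $\bar f$ to $f$.
\end{lem}

\begin{proof}
Let $l(y)=1/(4\w y)$, and let $\varphi$ be a smooth probability density supported in the unit ball. For $t\in(0,1]$ define
$$k_t(x,y)=\frac1{(t\,l(y))^n}\,\varphi\Big(\frac{x-y}{t\,l(y)}\Big),$$
$$f_t(x)=\int k_t(x,y)f(y)\dd y,\qquad j_t(x)=\int\frac{x-y}t\,k_t(x,y)f(y)\dd y.$$
Differentiation shows that $\partial_tf_t+\dv j_t=0$.

Write $f_t^0$, $j_t^0$ for the same integrals with $f=1$. Since $|\nabla l|\le\frac14$, the map $y\mapsto y+l(y)z$ has a smooth inverse $\Psi_z$ for $|z|\le1$, and
$$f_t^0=\int\varphi(z)\det\nabla\Psi_{tz}\dd z,\qquad j_t^0=\int z\,\varphi(z)\,l(\Psi_{tz})\det\nabla\Psi_{tz}\dd z.$$
As $\nabla^2l$ is bounded, $f_t^0\asymp1$ and $|\nabla f_t^0|+|\nabla j_t^0|\le C$, uniformly in $t$.

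On the support of $k_t$ we have $l(y)\asymp l(x)$ and $\w x|x-y|\le t$. Hence $f(y)\asymp f(x)$ and $|f(y)-f(x)|\le Ct^\alpha f(x)$ there. Differentiate the kernels in $x$ and write $f(y)=f(x)+\{f(y)-f(x)\}$. This gives
$$f_t\asymp f,\quad |\nabla f_t|\le Ct^{\alpha-1}\w xf,\quad |j_t|\le Cf/\w x,\quad |\nabla j_t|\le Ct^{\alpha-1}f.$$
So the field $j_t/f_t$ is bounded, and its Lipschitz constant is at most $Ct^{\alpha-1}$, which is integrable on $(0,1]$. Its flow from time $1$ back to time $\eps$ carries $f_1$ to $f_\eps$. As $\eps\downarrow0$, these maps and their inverses converge uniformly with bounded Lipschitz constants, while $f_\eps\dd x\to f\dd x$ weakly. Take $\bar f=f_1$.
\end{proof}

The second transport is the monotone rearrangement along parallel lines.

\begin{lem}\label{L4.3}
Let $v$ be a unit vector, $u_0$ a tame probability density and $g$ a smooth positive function. Suppose that $u_1:=u_0-\partial_vg$ is positive and that, for all $y$,
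\begin{equation}\label{4.1}
\w yg(y)+|\nabla g(y)|\le Cu_1(y),\qquad g(y)\le\int_0^{\w y/2}u_0(y-sv)\dd s.
\end{equation}
Then a Lipschitz diffeomorphism carries $u_0$ to $u_1$.
\end{lem}

\begin{proof}
Define $\omega(y)\in(0,\w y/2]$ by
$$\int_0^{\omega(y)}u_0(y-sv)\dd s=g(y),$$
and put $S(y)=y-\omega(y)v$. The function $\omega$ is smooth by the implicit function theorem, and
$$u_0(S)\nabla\omega=\nabla g-\int_0^\omega\nabla u_0(y-sv)\dd s.$$
Since $u_0$ is tame, the last integral has norm at most $C\w yg(y)$. Its component along $v$ equals $u_0(y)-u_0(S(y))$. Therefore
$$|\nabla\omega|\le\frac{Cu_1}{u_0(S)},\qquad \det\nabla S=1-\partial_v\omega=\frac{u_1}{u_0(S)}.$$
So $S$ is strictly increasing on each line parallel to $v$. It maps the line onto itself, because $\omega\le\w y/2$. Thus $S$ is a diffeomorphism, and $S^{-1}$ carries $u_0$ to $u_1$. Finally,
$$(\nabla S)^{-1}=I+\frac{v\otimes\nabla\omega}{1-\partial_v\omega}$$
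is bounded, so $S^{-1}$ is Lipschitz.
\end{proof}

\subsection{Proof of Theorem \ref{T4.1}}

By {\bf (V2)}, half of the mass lies in a ball of controlled radius. With {\bf (V1)}, this bounds $|V(0)|$. All constants below therefore depend only on the stated quantities. Conditions {\bf (V2)} and {\bf (V3)} are unaffected by bounded changes of $V$. By Lemma \ref{L4.2}, we may thus assume that $\rho$ is tame.

\medskip
(a) \emph{Decomposition by directions.} By \eqref{2.3}, changing $v$ in \eqref{V3} by at most $\theta$ changes the left side by at most $C+C\theta s\w x$. Taking a fine finite net on the unit sphere, we obtain unit vectors $v_1,\dots,v_J$ and $c_1\in(0,\frac12]$ such that the functions
$$V_i(x):=\max_{0\le t\le c_1}\big\{V(x-t\w xv_i)+c_1t\w x^2\big\}$$
satisfy $V\le\min_iV_i\le V+C$. They are locally Lipschitz with $|\nabla V_i|\le C\w x$. So Lemma \ref{L4.2} provides tame functions $f_i\asymp\e^{-V_i}$, and $\sum_if_i\asymp\rho$.

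Put $a=c_1/8$. For $0\le s,s'\le2a\w y$, use the definition of $V_i(x)$ at $x=y+sv_i$ with $t=(s+s')/\w x$. Since $\w x\ge\w y/2$, we have $t\le c_1$, and we get
\begin{equation}\label{4.2}
f_i(y+sv_i)\le C\rho(y-s'v_i)\,\e^{-2a(s+s')\w y},\qquad 0\le s,s'\le2a\w y.
\end{equation}
Fix a smooth $\zeta:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and set
$$\chi(y,s)=\zeta\Big(\frac s{a\w y}\Big).$$
The first and second derivatives of $\chi$ are bounded, and they vanish unless $a\w y\le s\le2a\w y$. By \eqref{2.3}, we can also fix $\delta>0$ with $\delta V(x)\le a^2\w x^2/4$. Then, for all $\beta$,
\begin{equation}\label{4.3}
\rho(x)^\beta\le\rho(x)^{\beta+\delta}\,\e^{a^2\w x^2/4}.
\end{equation}

\medskip
(b) \emph{Adding one piece.} Let $\beta\ge1$ and $i\le J$, and let $u_0$ be a tame probability density with $u_0\ge c\rho^{\beta+\delta}$. We claim that a Lipschitz diffeomorphism carries $u_0$ to a tame probability density $u_1$ with
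\begin{equation}\label{4.4}
c(u_0+f_i^\beta)\le u_1\le C(u_0+\rho^\beta).
\end{equation}
Write $v=v_i$ and $f=f_i^\beta$, and define
$$g(y)=\int_0^\infty f(y+sv)\,\e^{as\w y}\chi(y,s)\dd s.$$
Integration by parts in $s$ gives $-\partial_vg=f+g_1+g_2$, where
\begin{align*}
g_1(y)&=a\int_0^\infty f(y+sv)\,\e^{as\w y}\big(\w y-s\,\partial_v\w y\big)\chi(y,s)\dd s,\\
g_2(y)&=\int_0^\infty f(y+sv)\,\e^{as\w y}(\partial_s-\partial_v)\chi(y,s)\dd s.
\end{align*}
Since $s\le\w y/2$ on the support of $\chi$, we have $g_1\asymp\w yg$. By \eqref{4.2} with $s'=0$,
$$f(y+sv)\,\e^{as\w y}\le C\rho(y)^\beta\e^{-as\w y}.$$
This gives $\w yg\le C\rho^\beta$. With \eqref{4.3}, it also gives
$$\int_{a\w y}^{2a\w y}f(y+sv)\,\e^{as\w y}\dd s\le\frac{C\rho(y)^\beta\e^{-a^2\w y^2}}{\w y}\le\frac{Cu_0(y)}{\w y}.$$
This bound controls every term in which $\chi$ is differentiated. Differentiating $f$ or the exponential produces a factor of at most $C\w y$. Hence
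\begin{equation}\label{4.5}
|g_2|+\frac{|\nabla g_2|}{\w y}\le Cu_0,\qquad |\nabla g|+\frac{|\nabla g_1|}{\w y}\le C\big(\w yg+u_0\big).
\end{equation}

For small $\eps>0$ let $u_1=u_0-\eps\,\partial_vg$. By \eqref{4.5},
$$u_1\asymp u_0+f+\w yg.$$
So $u_1$ is tame and satisfies \eqref{4.4}, and the first condition in \eqref{4.1} holds for $\eps g$. For the second condition, let $a\w y\le s'\le2a\w y$. Then $\w{y-s'v}\le2\w y$, and \eqref{4.2} and \eqref{4.3} imply
$$g(y)\le C\rho(y-s'v)^\beta\,\e^{-2a^2\w y^2}\le Cu_0(y-s'v).$$
Integrating over $s'$, we obtain the second condition in \eqref{4.1} for $\eps g$ when $\eps$ is small. Lemma \ref{L4.3} proves the claim.

\medskip
(c) \emph{Reaching a density comparable to $\rho$.} By \eqref{2.3}, a sufficiently narrow centred Gaussian density $u$ satisfies $u\le C\rho$. It is tame, and it is the image of $\gamma_n$ under a dilation. By {\bf (V2)}, $u\ge c\rho^{1+M\delta}$ for some integer $M\ge1$.

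Apply (b) with $\beta=1+(M-1)\delta$, successively for $i=1,\dots,J$. Since $\sum_if_i^\beta\asymp\rho^\beta$ and $\rho$ is bounded, the resulting density lies between $c\rho^\beta$ and $C\rho$. Repeat this with $\beta=1+(M-2)\delta,\dots,1$. After $MJ$ steps we have a tame probability density $\bar u\asymp\rho$ which is the image of $\gamma_n$ under a Lipschitz diffeomorphism.

\medskip
(d) \emph{Exact correction.} Let $\mathcal B$ be the Banach space of $h\in C^1(\R^n)$ with
$$\|h\|_{\mathcal B}:=\sup_x\frac{|h(x)|+|\nabla h(x)|/\w x}{\rho(x)}<\infty.$$
For $h\in\mathcal B$ put $h_i=hf_i/\sum_jf_j$. Then $|h_i|+|\nabla h_i|/\w x\le C\|h\|_{\mathcal B}f_i$. Define
\begin{align*}
\mathcal Jh(y)&=-\sum_iv_i\int_0^\infty h_i(y+sv_i)\,\chi(y,s)\dd s,\\
\mathcal Rh(y)&=\sum_i\int_0^\infty h_i(y+sv_i)\,(\partial_s-\partial_{v_i})\chi(y,s)\dd s.
\end{align*}
Integration by parts gives $\dv\mathcal Jh=h+\mathcal Rh$. By \eqref{4.2},
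$$\w y|\mathcal Jh|+|\nabla\mathcal Jh|\le C\|h\|_{\mathcal B}\,\rho,\qquad |\mathcal Rh|+\frac{|\nabla\mathcal Rh|}{\w y}\le C\|h\|_{\mathcal B}\,\rho\,\e^{-a^2\w y^2}.$$
Let $\zeta_r(y)=\zeta(|y|/r)$. For large $r$, the operator $(1-\zeta_r)\mathcal R$ has norm at most $\frac12$ on $\mathcal B$. So there is $h\in\mathcal B$ with $h+(1-\zeta_r)\mathcal Rh=\bar u-\rho$, that is,
$$\dv\mathcal Jh=\bar u-\rho+\zeta_r\mathcal Rh.$$
The last term is $C^1$ with compact support. Its integral is zero, because $\mathcal Jh$ decays rapidly and $\bar u,\rho$ have the same mass. By integrating in one variable at a time, it is therefore the divergence of a compactly supported $C^1$ field. Subtracting this field from $\mathcal Jh$, we obtain a $C^1$ field $j$ with
$$\dv j=\bar u-\rho,\qquad \w y|j|+|\nabla j|\le C\rho.$$

Following \cite{Ms}, let $\rho_t=(1-t)\bar u+t\rho$ for $t\in[0,1]$. Then $\partial_t\rho_t+\dv j=0$. The functions $\rho_t$ are uniformly tame and comparable to $\rho$, so the fields $j/\rho_t$ are uniformly bounded and Lipschitz. Their flow at time $1$ is bi-Lipschitz and carries $\bar u$ to $\rho$. Composing it with the map from (c) completes the proof. \qed

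\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L2.2}(1), the measures $P_1(x,\cdot)$, $x\in\R^n$, are mutually equivalent. So there is at most one invariant probability measure, by Doob's theorem \cite[Theorem 4.2.1]{DZ}. We prove three implications.

\medskip
(a) $(1)\Rightarrow(3)$. Choose $t_0$ with $|\phi_{t_0}(x)|\le|x|/2+C$. By Gronwall's lemma,
$$|X_{(k+1)t_0}|\le\tfrac12|X_{kt_0}|+\eta_k,\qquad \eta_k:=C+C\sup_{s\le t_0}|W_{kt_0+s}-W_{kt_0}|.$$
Thus $|X_{kt_0}|\le2^{-k}|X_0|+S_k$, where $S_k=\sum_{j<k}2^{j+1-k}\eta_j$. The $\eta_j$ are identically distributed with Gaussian tails, so Jensen's inequality gives $\sup_k\E\exp[cS_k^2]<\infty$.

For $X_0=0$ it follows that $\sup_{t\ge0}\E|X_t|<\infty$. Since $P_t$ is Feller, an invariant probability measure $\mu$ exists by the Krylov--Bogoliubov theorem. Taking $X_0$ with law $\mu$ and letting $k\to\infty$, we get $\mu(|x|>r)\le C\e^{-cr^2}$.

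Now {\bf (V1)} holds by Proposition \ref{P2.3}, {\bf (V2)} by Lemma \ref{L3.3}(1), and {\bf (V3)} by Corollary \ref{C3.2}. Theorem \ref{T4.1} gives (3).

\medskip
(b) $(3)\Rightarrow(2)$. Apply the Gaussian log-Sobolev inequality to $f\circ T$. For smooth $f$ this gives \eqref{LS} with $C_{LS}=2\,{\rm Lip}(T)^2$. It extends to bounded Lipschitz $f$ by mollification, since $\mu$ has a density.

\medskip
(c) $(2)\Rightarrow(1)$. By Proposition \ref{P2.3}, Lemma \ref{L3.3}(2) applies. Let $0<\theta\le1/(4R)$ and let $|x|$ be large. Starting from $x$, apply that lemma $\lfloor\theta|x|^2\rfloor$ times in succession. By induction, all points obtained stay in $B(x,|x|/2)$, and each step has length at most $2R/|x|$. We reach a point $y$ with
$$|y-x|\le2R\theta|x|,\qquad V(y)\le V(x)-\theta|x|^2+1.$$
By \eqref{3.4},
$$V(\phi_\tau(x))\le V(x)-(\theta-4C_1R^2\theta^2)|x|^2+C\w x.$$
Fixing $\theta$ small, we conclude that $V(\phi_\tau(x))\le V(x)-c|x|^2+C$ for all $x$.

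By {\bf (V2)} and \eqref{2.3}, there is a constant $C_2$ such that $\tilde V:=V+C_2\asymp\w x^2$. Hence $\tilde V\circ\phi_\tau\le(1-c)\tilde V+C$ for some $c\in(0,1)$. Iteration gives \eqref{D} at the times $k\tau$. The remaining times are covered because $b$ has linear growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A Lipschitz image of $\gamma_n$ satisfies \eqref{LS}, as in (b) above. Conversely, assume \eqref{LS}. After a translation $\mu$ is centred, and Herbst's argument gives $\mu(|x|>r)\le C\e^{-cr^2}$. Here and below the constants depend only on $n$, $L$ and $C_{LS}$.

The function $V$ is locally Lipschitz. At each point $z$ of differentiability,
\begin{equation}\label{5.1}
V(z+h)\le V(z)+\nabla V(z)\cdot h+\tfrac L2|h|^2,\qquad h\in\R^n.
\end{equation}
Integrating $\e^{-V(z+h)}$ over $h$, we obtain
$$1\ge(2\pi/L)^{n/2}\exp\Big[-V(z)+\frac{|\nabla V(z)|^2}{2L}\Big].$$
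Thus $|\nabla V|^2\le2L(V+C)$ almost everywhere, and $\sqrt{V+C}$ is Lipschitz. By the tail bound, $V\le C$ at some point of a ball $B(0,C)$. Hence $|\nabla V(x)|\le C\w x$ almost everywhere. This gives {\bf (V1)} with $\alpha=1$, and {\bf (V2)} follows from Lemma \ref{L3.3}.

Let $|x|$ be large. By Lemma \ref{L3.3}(2), the Lipschitz constant of $V$ on $B(x,R/|x|)$ is at least $|x|/R$. So this ball contains a point $z$ of differentiability with $|\nabla V(z)|\ge|x|/(2R)$. For $v=\nabla V(z)/|\nabla V(z)|$, inequality \eqref{5.1} gives
$$V(z-sv)\le V(z)-\frac{s|x|}{4R},\qquad 0\le s\le\frac{|x|}{2RL}.$$
Since $|z-x|\le R/|x|$, replacing $z$ by $x$ changes each side by at most a constant, by \eqref{2.3}. This proves {\bf (V3)}, and Theorem \ref{T4.1} applies.
\end{proof}

\end{document}
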